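# The restriction problem for a bounded number of columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r_\lambda^\mu$ be the multiplicity of the Specht module $V_\mu$ in the Schur module $S^\lambda\mathbb C^n$. Lee gave a positive rule for $r_\lambda^\mu$ when $\lambda$ has at most three columns. We give an explicit tableau rule for four columns, and a rule for restriction from $O_n$ to $\mathfrak S_n$ in the same range. For every fixed number $k$ of columns, we prove a positive rule governed by a finite list that can be computed from $k$. Conversely, we show that every Kronecker coefficient is a restriction coefficient. In particular, deciding whether $r_\lambda^\mu>0$ is NP-hard.

## 1. Introduction

We write $\lambda'$ for the conjugate of a partition $\lambda$ and $\ell(\lambda)$ for its length. Partitions are padded with zeros and added coordinatewise. We write $[M:L]$ for the multiplicity of an irreducible module $L$ in $M$, and $\mathbb N=\{0,1,2,\dots\}$.

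The *restriction problem* asks for a positive combinatorial rule for
$$r_\lambda^\mu=[S^\lambda\mathbb C^n:V_\mu],\qquad n=|\mu|,$$
where $\mathfrak S_n\subset GL_n$ is the group of permutation matrices.

### Previous results

Littlewood's formula states that $r_\lambda^\mu=\langle s_\lambda,s_\mu[H]\rangle$, where $H=1+h_1+h_2+\cdots$. Narayanan, Paul, Prasad and Srivastava [NPPS] gave positive rules when $\mu$ is a column and $\lambda$ is a hook or has at most two columns.

In terms of the number of columns, the best result I know for arbitrary $\mu$ is Lee's rule for $\lambda_1\le3$ [Le]. It rests on his evaluation of $\langle s_\lambda,s_\mu[h_d]\rangle$ for $\lambda_1\le d+1$, where this coefficient is always $0$ or $1$.

There are several related results on plethysm. Sarkar [S] used $GL_4$ to find a positive formula for the stable Foulkes coefficient $\langle s_\lambda,H[H-1-h_1]\rangle$ when $\lambda_1\le4$. Pak, Panova and Swanson [PPS] treated the two-row constituents of plethysms. Signed lattice-point formulas and rational generating functions for plethysms with bounded parameters appear in [KM] and [GOSSZ].

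### Four columns

An *LR chain* of shape $\pi$ and type $(\xi^1,\dots,\xi^s)$ is a chain $\emptyset=\pi^0\subseteq\dots\subseteq\pi^s=\pi$, together with a Littlewood–Richardson tableau of shape $\pi^i/\pi^{i-1}$ and content $\xi^i$ for each $i$. The number of LR chains is
$$c^\pi_{\xi^1,\dots,\xi^s}=\langle s_\pi,s_{\xi^1}\cdots s_{\xi^s}\rangle.$$

A *reverse tableau* has weakly decreasing rows and strictly decreasing columns. Read its columns from left to right, each from bottom to top. Starting from a partition $\delta$, add a box to row $i$ whenever the letter $i$ is read. The tableau *builds $\beta$ from $\delta$* if every intermediate shape is a partition and the last one is $\beta$.

**Definition.** Let $N=2h$ and $\ell(\beta)\le N$. Let $\sigma\in\mathbb Z^h$ satisfy $\sigma_1\ge\dots\ge\sigma_{h-1}\ge|\sigma_h|$. Then $\mathcal O_N(\beta,\sigma)$ is the set of triples $(\epsilon,\delta,T)$ such that:

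- **(O1)** $\epsilon\in\{0,1\}$, and $\epsilon=0$ if $\sigma_h\ne0$.
- **(O2)** $\delta$ is a partition with even parts, and $T$ is a reverse tableau of shape $(\sigma_1,\dots,\sigma_{h-1},|\sigma_h|)$ that builds $\beta+(\epsilon^N)$ from $\delta$.
- **(O3)** For $1\le t\le N$, the first two columns of $T$ together contain at most $t$ entries larger than $N-t$.

For partitions $\gamma,\kappa$ with at most four parts, put
$$\gamma^\vee=(|\gamma|-\gamma_4,\ |\gamma|-\gamma_3,\ |\gamma|-\gamma_2,\ |\gamma|-\gamma_1),$$
$$\sigma(\kappa)=\tfrac12(\kappa_1+\kappa_2-\kappa_3-\kappa_4,\ \ \kappa_1-\kappa_2+\kappa_3-\kappa_4,\ \ \kappa_1-\kappa_2-\kappa_3+\kappa_4).$$

**Theorem A.** *Let $\lambda_1\le4$ and let $\mu$ be arbitrary. Then $r_\lambda^\mu$ is the number of tuples $(u,v,\alpha,\beta,\gamma,\kappa,P,Q,O)$ in which:*

1. *$u,v\in\mathbb N$;*
2. *$\alpha,\gamma,\kappa$ are partitions with at most four parts, $\beta$ is a partition with at most six parts, and $|\kappa|=2|\beta|$;*
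3. *$P$ is an LR chain of shape $\mu$ and type $((u),\alpha',\beta,\gamma',(v))$;*
4. *$Q$ is an LR chain of shape $\lambda'$ and type $(\alpha,\kappa,\gamma^\vee,(v^4))$;*
5. *$O\in\mathcal O_6(\beta,\sigma(\kappa))$.*

Theorem D in Section 7 gives a four-column rule for the finer problem of restricting irreducible $O_n$-modules to $\mathfrak S_n$.

### Any fixed number of columns

For a straight or skew shape $\xi$, let $\xi^{\langle j\rangle}$ be $\xi$ if $j$ is even and $\xi'$ if $j$ is odd.

**Theorem B.** *Fix $k\ge1$ and put $m=2^{k-1}$. The finite data in (a) and (b) exist, depend only on $k$, and can be computed from $k$ by an algorithm.*

*(a) For $0\le j\le k$ there are a finite set $\mathcal A_j$ of atoms and a finite set $\mathcal F_j$ of forbidden multisets of atoms, with the following property. Each atom $z$ carries two partitions $\alpha(z)$ and $\kappa(z)$. Extend $\alpha$ and $\kappa$ additively to multisets. For all $\lambda$ with $\lambda_1\le k$ and all $\mu$, the coefficient $r_\lambda^\mu$ counts the tuples $(X_0,\dots,X_k,P,Q)$ in which:*

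- *$X_j$ is a multiset on $\mathcal A_j$ containing no member of $\mathcal F_j$;*
- *$P$ is an LR chain of shape $\mu$ and type $(\alpha(X_0)^{\langle0\rangle},\dots,\alpha(X_k)^{\langle k\rangle})$;*
- *$Q$ is an LR chain of shape $\lambda'$ and type $(\kappa(X_0),\dots,\kappa(X_k))$.*

*(b) There are finitely many matrices $A_i$ and vectors $b_i$ with entries in $\mathbb N$ such that, whenever $\lambda_1\le k$ and $\mu_{m+1}\le m$,*
$$r_\lambda^\mu=\sum_i\#\bigl\{x\in\mathbb N^{e_i}: A_ix+b_i=(\lambda'_1,\dots,\lambda'_k,\ \mu_1,\dots,\mu_m,\ \mu'_1,\dots,\mu'_m)\bigr\}.$$
*Here $e_i$ is the number of columns of $A_i$. If $\lambda_1\le k$ and $\mu_{m+1}>m$, then $r_\lambda^\mu=0$.*

Neither formula has signs, and the same finite list works for all $n$. Theorem B is less explicit than Theorem A: I have not computed the lists for $k\ge5$, and I claim no bound on their size. It therefore does not settle the restriction problem uniformly in $k$. The next theorem shows that a uniform solution would also solve the Kronecker problem.

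### A converse

**Theorem C.**

*(a) Let $1\le d\le k$ and $\nu_1\le k$. Every plethysm coefficient $\langle s_\nu,s_\theta[h_d]\rangle$ with $|\nu|=d|\theta|$ equals $r_\lambda^\mu$ for explicit partitions $\lambda,\mu$ with $\lambda_1\le k$.*

*(b) Let $a\ge2$, $\ell(\alpha)\le a$ and $\ell(\beta)\le b$. Every Kronecker coefficient $g(\alpha,\beta,\gamma)$ equals $r_\lambda^\mu$ for explicit partitions $\lambda,\mu$ with $\lambda_1\le a+b$.*

*(c) Deciding whether $r_\lambda^\mu>0$ is NP-hard, even when the input is written in unary.*

The partitions are given in equations (8) and (9) below.

## 2. Reduction to exterior powers

Let $V=\mathbb C^k$, $W_j=\Lambda^jV$ and $w_j=\binom kj$. For $\mu\vdash n$, put
$$M_\mu=\operatorname{Hom}_{\mathfrak S_n}\bigl(V_\mu,\Lambda(\mathbb C^n\otimes V)\bigr).$$
The dual Cauchy decomposition $\Lambda(\mathbb C^n\otimes V)=\bigoplus_\lambda S^\lambda\mathbb C^n\otimes S^{\lambda'}V$ gives
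$$r_\lambda^\mu=[M_\mu:S^{\lambda'}V]\qquad(\lambda_1\le k).\tag{1}$$

The next lemma is the standard decomposition of a Schur functor of a superspace [BR]. It plays the role of the plethystic addition formula in [Le].

**Lemma 1.** *Let $\Lambda V=Z_0\oplus\dots\oplus Z_s$, where $Z_j$ lies in the even part of $\Lambda V$ for even $j$ and in the odd part for odd $j$. As a module for $\prod_jGL(Z_j)$,*
$$M_\mu\cong\bigoplus_{\alpha^0,\dots,\alpha^s}\Bigl(\bigotimes_jS^{\alpha^j}Z_j\Bigr)^{\oplus c^\mu_{(\alpha^0)^{\langle0\rangle},\dots,(\alpha^s)^{\langle s\rangle}}}.$$

*Proof.* Identify $\Lambda(\mathbb C^n\otimes V)$ with $(\Lambda V)^{\otimes n}$. An adjacent transposition acts on the two relevant factors by $x\otimes y\mapsto(-1)^{\deg x\deg y}\,y\otimes x$. Hence
$$(\Lambda V)^{\otimes n}=\bigoplus_{n_0+\dots+n_s=n}\operatorname{Ind}_{\mathfrak S_{n_0}\times\dots\times\mathfrak S_{n_s}}^{\mathfrak S_n}\ \bigotimes_j\bigl(Z_j^{\otimes n_j}\otimes\operatorname{sgn}^j\bigr).$$
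By Schur–Weyl duality, $Z_j^{\otimes n_j}\otimes\operatorname{sgn}^j=\bigoplus_{\alpha\vdash n_j}S^\alpha Z_j\otimes V_{\alpha^{\langle j\rangle}}$. The Littlewood–Richardson rule for induced modules completes the proof. ∎

For $\ell(\alpha)\le w_j$ and $\ell(\kappa)\le k$, define
$$a_j(\alpha,\kappa)=[S^\alpha W_j:S^\kappa V].$$
Applying the involution $\omega$ [M, I.8, Example 1] gives
$$[S^\alpha W_j:S^\kappa V]=\langle s_\kappa,s_\alpha[e_j]\rangle=\langle s_{\kappa'},s_{\alpha^{\langle j\rangle}}[h_j]\rangle.\tag{2}$$
Taking $Z_j=W_j$ in Lemma 1 and using (1), we obtain, for $\lambda_1\le k$,
$$r_\lambda^\mu=\sum_{\substack{\alpha^0,\dots,\alpha^k\\ \kappa^0,\dots,\kappa^k}}c^\mu_{(\alpha^0)^{\langle0\rangle},\dots,(\alpha^k)^{\langle k\rangle}}\ c^{\lambda'}_{\kappa^0,\dots,\kappa^k}\ \prod_{j=0}^ka_j(\alpha^j,\kappa^j).\tag{3}$$

Summing over the contents of the tableaux in an LR chain puts Lemma 1 in the form
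$$M_\mu\cong\bigoplus_{\emptyset=\mu^{-1}\subseteq\mu^0\subseteq\dots\subseteq\mu^k=\mu}\ \bigotimes_{j=0}^kS^{(\mu^j/\mu^{j-1})^{\langle j\rangle}}W_j.\tag{4}$$
Write $(a,b)$ for the box in row $a$ and column $b$. Put
$$p_j=\sum_{\substack{i\le j\\ i\text{ even}}}w_i,\qquad q_j=\sum_{\substack{i\le j\\ i\text{ odd}}}w_i,\qquad \mathcal H_j=\{(a,b):a\le p_j\text{ or }b\le q_j\}.$$

**Lemma 2.** *Every nonzero summand of (4) has $\mu^j\subseteq\mathcal H_j$ for all $j$. In particular, $M_\mu=0$ unless $\mu_{m+1}\le m$, where $m=2^{k-1}$.*

*Proof.* We use induction on $j$, starting from $\mu^{-1}=\emptyset$. Let $j$ be even, so that $q_j=q_{j-1}$. Column $q_j+1$ of $\mu^{j-1}$ has at most $p_{j-1}$ boxes. Since $S^{\mu^j/\mu^{j-1}}W_j\ne0$, each column of $\mu^j/\mu^{j-1}$ has at most $w_j$ boxes. So column $q_j+1$ of $\mu^j$ has at most $p_j$ boxes, as required.

For odd $j$, exchange rows and columns. The last assertion holds because $p_k=q_k=m$. ∎

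## 3. Branching to the special orthogonal group

Let $[\nu]$ be the irreducible $O_N$-module indexed by $\nu$. Let $L(\sigma)$ be the irreducible $\mathfrak{so}_N$-module of highest weight $\sigma$. We use the following theorem, with the companion tableaux of [JK] rotated by $180^\circ$.

**Theorem (Jang–Kwon [JK, Theorem 1.1]).** *Let $\ell(\beta)\le N$ and $2\ell(\nu)\le N$. Then $[S^\beta\mathbb C^N:[\nu]]$ counts the pairs $(\delta,T)$ such that $\delta$ has even parts, $T$ is a reverse tableau of shape $\nu$ that builds $\beta$ from $\delta$, and the following condition holds.*

*Write the first two columns of $T$, from top to bottom, as $(N+1-a_i)_{i\le\nu'_1}$ and $(N+1-b_j)_{j\le\nu'_2}$. Put $f_i=\min(a_i,2i-1)$. Then each $b_j$ is at least the $j$-th smallest element of $\{j+1,\dots,N\}\setminus\{f_i:i>j\}$.*

Frohmader [Fr] simplified this condition to one on the number of entries in the first two columns. We include the short argument.

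**Proposition 3.** *For $N=2h$, the multiplicity of $L(\sigma)$ in the $SO_N$-module $S^\beta\mathbb C^N$ is $|\mathcal O_N(\beta,\sigma)|$.*

*Proof.* We first show that the Jang–Kwon condition is equivalent to (O3). The sequences $(a_i)$, $(b_j)$ and $(f_i)$ are strictly increasing. Also $f_i\ge i$, and $f_i\le a_i\le b_j$ for $i\le j$. So the condition on $b_j$ says that $b_j-j-\#\{i>j:f_i\le b_j\}\ge j$. Equivalently,
$$j+\#\{i:f_i\le b_j\}\le b_j.\tag{5}$$
Since $f_i\le a_i$, this implies
$$j+\#\{i:a_i\le b_j\}\le b_j.\tag{6}$$

Conversely, (6) gives $2j\le b_j$, and hence $j+\lceil b_j/2\rceil\le b_j$. The set $\{i:f_i\le b_j\}$ is the union of the two initial intervals $\{i:a_i\le b_j\}$ and $\{i\le\nu_1':2i-1\le b_j\}$. The second has at most $\lceil b_j/2\rceil$ elements. Thus (6) implies (5).

Condition (O3) says that $\#\{i:a_i\le t\}+\#\{j:b_j\le t\}\le t$ for all $t$. At $t=b_j$ this is (6). At any other $t$, the left side exceeds its value at $t-1$ by at most one. So (O3) holds if and only if (6) holds for all $j$.

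We now restrict from $O_N$ to $SO_N$ [FH, §19.5]. Put $\nu=(\sigma_1,\dots,\sigma_{h-1},|\sigma_h|)$.

If $\sigma_h\neq0$, the only irreducible $O_N$-module containing $L(\sigma)$ is $[\nu]$, and it contains $L(\sigma)$ once. This gives the triples with $\epsilon=0$.

If $\sigma_h=0$, there are exactly two such modules, $[\nu]$ and $[\nu]\otimes\det$, and both restrict to $L(\sigma)$. The first gives the triples with $\epsilon=0$. The second gives those with $\epsilon=1$, because $\det^2$ is trivial on $O_N$ and so
$$[S^\beta\mathbb C^N:[\nu]\otimes\det]=[S^{\beta+(1^N)}\mathbb C^N:[\nu]].\qquad∎$$

## 4. Proof of Theorem A

Let $k=4$. Then $W_0=\mathbb C$, $W_1=V$, $W_3\cong V^*\otimes\det V$ and $W_4=\det V$. The nonzero Schur functors of these four modules are irreducible:
$$S^{(u)}W_0=\mathbb C,\qquad S^\alpha W_1=S^\alpha V,\qquad S^\gamma W_3=S^{\gamma^\vee}V,\qquad S^{(v)}W_4=S^{(v^4)}V.$$
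Here $\ell(\alpha),\ell(\gamma)\le4$. By (3), it remains to prove that
$$a_2(\beta,\kappa)=\begin{cases}|\mathcal O_6(\beta,\sigma(\kappa))|&\text{if }|\kappa|=2|\beta|,\\0&\text{otherwise.}\end{cases}\tag{7}$$

The action of scalar matrices forces $|\kappa|=2|\beta|$. Among irreducible polynomial modules of that degree, $S^\kappa V$ is determined by its restriction to $SL(V)$. So we may compute the multiplicity for $SL(V)$.

The wedge product $W_2\times W_2\to\Lambda^4V$ is a nondegenerate symmetric form. It gives the classical double cover $SL_4\to SO(W_2)=SO_6$ [FH, §19.1]. Let $x_1,\dots,x_4$ be the weights of $V$, so that $\sum x_i=0$ for $SL_4$. The weights of $W_2$ are $\pm y_1,\pm y_2,\pm y_3$, where $y_i=x_1+x_{i+1}$. The simple roots of the two groups correspond:
$$y_1-y_2=x_2-x_3,\qquad y_2-y_3=x_3-x_4,\qquad y_2+y_3=x_1-x_2.$$

For $\sigma=\sigma(\kappa)$ we have
$$\sigma_1-\sigma_2=\kappa_2-\kappa_3,\qquad\sigma_2-\sigma_3=\kappa_3-\kappa_4,\qquad\sigma_2+\sigma_3=\kappa_1-\kappa_2.$$
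Hence $\sigma$ is dominant and $\sum\sigma_iy_i=\sum\kappa_ix_i$. It is integral because $|\kappa|$ is even. So $S^\kappa V$ is the pullback of $L(\sigma)$ to $SL_4$. Proposition 3 now gives (7), and substituting in (3) proves Theorem A. ∎

By (2), equation (7) is also a positive rule for $\langle s_\lambda,s_\beta[h_2]\rangle$ when $\lambda_1\le4$. Together with Lee's theorem for $d\ge3$, it covers every $\langle s_\lambda,s_\beta[h_d]\rangle$ with $\lambda_1\le4$. Unlike the coefficients in Lee's range, these can exceed $1$. For example, $\langle s_{4422},s_{42}[h_2]\rangle=2$. Here $\sigma=(2,0,0)$, and the two triples have $\epsilon=0$ and $(\delta,T)=((4),\,2\,2)$ or $((2,2),\,1\,1)$.

**Example.** Let $\lambda=(4,4)$ and $\mu=(n)$. The chain $P$ forces $\alpha=(1^a)$, $\beta=(b)$, $\gamma=(1^c)$ and $a+b+c+v\le n$. Subject to this inequality, there is one tuple for each of the following values of $abcv$, and there are no others:
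$$0002,\ 0201,\ 1011,\ 0120,\ 2101,\ 0400,\ 1210,\ 2020,\ 4001,\ 2300,\ 3110,\ 4200.$$
For $n=2$ the count is $1$, in agreement with $S^{(4,4)}\mathbb C^2=\det^4$. For large $n$ it is $12$. This agrees with $s_{44}=h_4h_4-h_5h_3$, since the vectors $(4,4)$ and $(5,3)$ have $109$ and $97$ vector partitions.

## 5. Proof of Theorem B

### Part (a)

We apply the method of elementary couplings and forbidden products to the factors $a_j$ in (3). See [BCM] for this method in the setting of tensor products.

For a finite-dimensional space $E$, let
$$F(E)=\bigoplus_{\ell(\alpha)\le\dim E}S^\alpha E$$
be its flag algebra [Fu, Chapters 8–9]. This commutative algebra is graded by partitions. It is the $GL(E)$-equivariant quotient of $\operatorname{Sym}\bigl(\bigoplus_{i\ge1}\Lambda^iE\bigr)$ by the Plücker relations, where $\Lambda^iE$ has degree $(1^i)$.

Fix $j$ and set
$$R_j=\bigl(F(W_j)\otimes F(V^*)\bigr)^{GL(V)}.$$
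This algebra is graded by pairs of partitions. Its component of degree $(\alpha,\kappa)$ is $(S^\alpha W_j\otimes S^\kappa V^*)^{GL(V)}$, which has dimension $a_j(\alpha,\kappa)$.

By complete reducibility, $R_j$ is a quotient of $\operatorname{Sym}(Y)^{GL(V)}$, where
$$Y=\bigoplus_{i\ge1}\Lambda^iW_j\ \oplus\ \bigoplus_{i\ge1}\Lambda^iV^*.$$
This invariant ring is finitely generated by Hilbert's theorem. Derksen's algorithm [D] computes generators for the invariants of a linearly reductive group acting on a finite-dimensional module. It applies here, and all the data are defined over $\mathbb Q$.

Let $\mathcal A_j$ be the set of nonconstant multihomogeneous components of these generators. For $z\in\mathcal A_j$, let $(\alpha(z),\kappa(z))$ be its degree. We obtain a graded surjection onto $R_j$ from the polynomial ring with one variable for each atom. Its kernel $I_j$ is computable by elimination from the Plücker relations.

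Compute a Gröbner basis of $I_j$. Let $\mathcal F_j$ be its set of leading monomials, regarded as multisets of atoms. The monomials divisible by no member of $\mathcal F_j$ form a homogeneous basis of $R_j$. Therefore $a_j(\alpha,\kappa)$ is the number of multisets $X$ on $\mathcal A_j$ that contain no member of $\mathcal F_j$ and satisfy $\alpha(X)=\alpha$ and $\kappa(X)=\kappa$. Substituting in (3) proves (a). ∎

### Part (b)

The vanishing statement follows from Lemma 2. For the formula, we must encode the tuples of (a) by a bounded number of integers, although $\mu$ may have arbitrarily many rows and columns.

Call a subset of $\mathbb N^s$ *definable* if it is described by a formula of Presburger arithmetic. Such formulas are built from linear inequalities with integer coefficients, Boolean connectives, and quantifiers over $\mathbb N$. We use two classical facts.

- The truth of a Presburger sentence is decidable.
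- Every definable set is a finite disjoint union of sets $c+\mathbb Nv_1+\dots+\mathbb Nv_e$, where $c,v_1,\dots,v_e\in\mathbb N^s$ and the $v_i$ are linearly independent [GS, ES].

Such a decomposition can be computed: enumerate all candidates and test each using the first fact.

**Encoding partitions.** Encode a partition $\pi$ with $\pi_{m+1}\le m$ by $(\pi_1,\dots,\pi_m,\pi'_1,\dots,\pi'_m)$. A vector is such a code exactly when both halves are weakly decreasing and
$$b\le\pi_a\iff a\le\pi'_b\qquad(1\le a,b\le m).$$
So the set of codes is definable. Conjugation exchanges the two halves.

The relation $(a,b)\in\pi$ is definable. It says that either $a\le m$ and $b\le\pi_a$, or $b\le m$ and $a\le\pi'_b$. The number of boxes in the first $t$ rows of $\pi$ is
$$|\pi|_t=\sum_{a\le\min(t,m)}\max(\pi_a-m,0)+\sum_{b\le m}\min(\pi'_b,t).$$
Since $m$ is fixed, this is a definable function of $t$ and the code. The size $|\pi|$ is definable in the same way.

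**Encoding tableaux.** Fix $d$, and let $\xi$ have at most $d$ parts. A Littlewood–Richardson tableau of content $\xi$ is the same as a chain $\pi^0\subseteq\dots\subseteq\pi^d$ satisfying:

1. $(a+1,b)\in\pi^i$ implies $(a,b)\in\pi^{i-1}$, for $1\le i\le d$ and all $a,b\ge1$;
2. $|\pi^i|-|\pi^{i-1}|=\xi_i$ for $1\le i\le d$;
3. $|\pi^{i+1}|_t-|\pi^i|_t\le|\pi^i|_{t-1}-|\pi^{i-1}|_{t-1}$, for $1\le i<d$ and all $t\ge1$.

These conditions express semistandardness, the content, and the lattice property, respectively. When $\pi^d_{m+1}\le m$, they are definable conditions on $\xi$ and the $d+1$ codes.

**Encoding the tuples.** Record each $X_j$ by its vector of multiplicities. Avoiding $\mathcal F_j$ is a definable condition, and $\alpha(X_j)$ and $\kappa(X_j)$ are linear in this vector.

For even $j$, the corresponding tableau of $P$ has content $\alpha(X_j)$, which has at most $w_j$ parts. For odd $j$, replace that tableau by one of the conjugate skew shape and content $\alpha(X_j)$. This preserves the count, because $c^\pi_{\rho,\alpha'}=c^{\pi'}_{\rho',\alpha}$. All shapes involved lie in $\mu$ or $\mu'$, so they have codes. The shapes and contents in $Q$ have at most $k\le m$ parts, so they too can be encoded.

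We obtain a definable set $\Omega\subseteq\mathbb N^{k+2m}\times\mathbb N^s$, with $s$ depending only on $k$, whose fibre over
$$(\lambda'_1,\dots,\lambda'_k,\mu_1,\dots,\mu_m,\mu'_1,\dots,\mu'_m)$$
has exactly $r_\lambda^\mu$ elements.

Decompose $\Omega$ as above. For the $i$-th piece $c+\sum_l\mathbb Nv_l$, let $b_i$ be the projection of $c$ to $\mathbb N^{k+2m}$. Let the columns of $A_i$ be the projections of the $v_l$. Each point of $\Omega$ lies in exactly one piece and has a unique expression $c+\sum_l x_lv_l$ there. Counting a fibre piece by piece proves (b). ∎

## 6. Proof of Theorem C

Both identities come from isolating the part of lowest degree in a module. This device is familiar from stability theorems for plethysm, such as Brion's [Br].

### Part (a)

Let $1\le d\le k$, $\nu_1\le k$ and $|\nu|=d|\theta|$. Put
$$p=p_{d-1},\qquad q=q_{d-1},\qquad L=p+q+|\theta|.$$
For $j<d$, put $L_j=L-q_j$ if $j$ is even and $L_j=L-p_j$ if $j$ is odd. Let $t=\sum_{j=1}^{d-1}\binom{k-1}{j-1}L_j$. We claim that
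$$\langle s_\nu,s_\theta[h_d]\rangle=r_\lambda^\mu,\quad\text{where}\quad\lambda=(k^t,\nu),\quad\mu=(L^p,\,q+\theta_1,\dots,q+\theta_{L-p}).\tag{8}$$

The diagram of $\mu$ consists of the first $p$ rows and first $q$ columns of an $L\times L$ square, with a copy of $\theta$ placed in the inner corner.

A summand of (4) is homogeneous for $GL(V)$, of degree
$$\sum_jj\,|\mu^j/\mu^{j-1}|=\sum_{j=0}^{k-1}|\mu/\mu^j|.$$
By Lemma 2, a nonzero summand has degree at least $D_0=\sum_{j<d}|\mu\setminus\mathcal H_j|$. Equality forces $\mu^j=\mu\cap\mathcal H_j$ for $j<d$ and $\mu^j=\mu$ for $j\ge d$. So this one chain gives the whole component of $M_\mu$ of degree $D_0$.

For this chain and $j<d$, the shape $(\mu^j/\mu^{j-1})^{\langle j\rangle}$ is a rectangle with $w_j$ rows and $L_j$ columns. It contributes $(\det W_j)^{L_j}$. Now $\det W_0$ is trivial, and $\det W_j=(\det V)^{\binom{k-1}{j-1}}$ for $j\ge1$. The shape $\mu^d/\mu^{d-1}$ is a translate of $\theta$. Hence $D_0=kt+d|\theta|=|\lambda|$, and the component of that degree is
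$$(\det V)^t\otimes S^{\theta^{\langle d\rangle}}W_d.$$
Since $\lambda'=\nu'+(t^k)$, equations (1) and (2) give (8). ∎

The proof is unchanged if the first row of $\mu$ is lengthened. So the restriction coefficient in (8) already equals its stable value.

### Part (b)

Let $\alpha,\beta,\gamma\vdash D$, with $\ell(\alpha)\le a$, $\ell(\beta)\le b$ and $a\ge2$. Define the partitions
$$\theta=\bigl(D^{\binom a2},\gamma\bigr),\qquad\kappa=\bigl(\alpha_1+D(a-1),\dots,\alpha_a+D(a-1),\ \beta_1,\dots,\beta_b\bigr).$$
Then $|\kappa|=2|\theta|$. We claim that
$$g(\alpha,\beta,\gamma)=\langle s_{\kappa'},s_\theta[h_2]\rangle.\tag{9}$$
Given this, (b) follows from (8) with $d=2$, $k=a+b$ and $\nu=\kappa'$.

Write $V=A\oplus B$, where $A$ is spanned by the first $a$ basis vectors and $B$ by the last $b$. Then
$$S^\theta(\Lambda^2V)=\bigoplus_{\rho\subseteq\theta}S^\rho(\Lambda^2A)\otimes S^{\theta/\rho}\bigl((A\otimes B)\oplus\Lambda^2B\bigr).$$
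A nonzero summand has $\ell(\rho)\le\binom a2$, and hence $|\theta/\rho|\ge D$. So every weight has degree at least $D$ in $B$.

Degree exactly $D$ requires $\rho=(D^{\binom a2})$ and uses only $A\otimes B$ in the second factor. The part of degree $D$ in $B$ is therefore
$$U=(\det A)^{D(a-1)}\otimes S^\gamma(A\otimes B).$$

The positive root operators that send $B$ into $A$ lower the degree in $B$, so they annihilate $U$. Every vector of weight $\kappa$ lies in $U$. Thus the $GL(V)$-highest weight vectors of weight $\kappa$ are exactly the $GL(A)\times GL(B)$-highest weight vectors of that weight in $U$. They form a space of dimension
$$[S^\gamma(A\otimes B):S^\alpha A\otimes S^\beta B]=g(\alpha,\beta,\gamma).$$
Equation (2) now gives (9). ∎

### Part (c)

Take $a=\max(2,\ell(\alpha))$ and $b=\ell(\beta)$. The partitions $\lambda,\mu$ produced by (9) and (8) have size polynomial in $D$, and they can be written down in polynomial time. Deciding whether $g(\alpha,\beta,\gamma)>0$ is NP-hard for unary input, by Ikenmeyer, Mulmuley and Walter [IMW]. This proves (c). ∎

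## 7. From the orthogonal group to the symmetric group

For four columns, triality also gives a rule for restriction along $\mathfrak S_n\subset O_n$.

Write a weight $\sigma=(\sigma_1,\dots,\sigma_4)$ of $\mathfrak{so}_8$ in Dynkin labels as
$$[z_1,z_2,z_3,z_4]=[\sigma_1-\sigma_2,\ \sigma_2-\sigma_3,\ \sigma_3-\sigma_4,\ \sigma_3+\sigma_4].$$
Put $\sigma^+=[z_4,z_2,z_3,z_1]$ and $\sigma^-=[z_3,z_2,z_1,z_4]$.

Let $\mathcal P(\xi,\zeta;\eta)$ be the set of Lakshmibai–Seshadri paths $\pi$ of shape $\zeta$ such that $\xi+\pi$ stays in the dominant chamber and ends at $\eta$. Littelmann's rule [Li] states that
$$[L(\xi)\otimes L(\zeta):L(\eta)]=|\mathcal P(\xi,\zeta;\eta)|.$$

**Theorem D.** *Let $\mu\vdash n$, $\lambda_1\le4$ and $\lambda'_1+\lambda'_2\le n$. Put*
$$\eta(\lambda)=[\lambda'_3-\lambda'_4,\ \lambda'_2-\lambda'_3,\ \lambda'_1-\lambda'_2,\ n-\lambda'_1-\lambda'_2].$$
*The multiplicity of $V_\mu$ in the irreducible $O_n$-module $[\lambda]$ is*
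$$\sum_{\alpha,\beta,\sigma,\tau}c^\mu_{\alpha,\beta'}\ |\mathcal O_8(\alpha,\sigma)|\ |\mathcal O_8(\beta,\tau)|\ |\mathcal P(\sigma^+,\tau^-;\eta(\lambda))|.$$
*Here $\alpha,\beta$ range over partitions with at most eight parts, and $\sigma,\tau$ range over dominant weights in $\mathbb Z^4$.*

*Proof.* Let $V=\mathbb C^4$. The spin module of $\mathfrak{so}_8$ is $\Lambda V=\Delta^+\oplus\Delta^-$. Its even part is $\Delta^+=L([0,0,0,1])$ and its odd part is $\Delta^-=L([0,0,1,0])$.

The diagonal action of $\mathfrak{so}_8$ on $(\Lambda V)^{\otimes n}=\Lambda(\mathbb C^n\otimes V)$ commutes with $O_n$. Skew Howe duality for $(O_n,\mathfrak{so}_8)$ [H] states that
$$\Lambda(\mathbb C^n\otimes V)=\bigoplus_{\substack{\lambda_1\le4\\ \lambda'_1+\lambda'_2\le n}}[\lambda]\otimes L\bigl(\tfrac n2-\lambda'_4,\ \tfrac n2-\lambda'_3,\ \tfrac n2-\lambda'_2,\ \tfrac n2-\lambda'_1\bigr).$$
The displayed highest weight has Dynkin labels $\eta(\lambda)$. So the required multiplicity is $[M_\mu:L(\eta(\lambda))]$.

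Lemma 1, with $Z_0=\Delta^+$ and $Z_1=\Delta^-$, gives
$$M_\mu\cong\bigoplus_{\alpha,\beta}\bigl(S^\alpha\Delta^+\otimes S^\beta\Delta^-\bigr)^{\oplus c^\mu_{\alpha,\beta'}}.$$
The modules $\Delta^\pm$ are the pullbacks of the vector representation $\mathbb C^8=L([1,0,0,0])$ under the diagram automorphisms $\sigma\mapsto\sigma^\pm$. Schur functors commute with pullback, so Proposition 3 gives
$$S^\alpha\Delta^\pm\cong\bigoplus_\sigma L(\sigma^\pm)^{\oplus|\mathcal O_8(\alpha,\sigma)|}.$$
Littelmann's rule completes the proof. ∎
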